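\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\ass}[2]{\vskip0.3cm\noindent{\bf #1}. {\sl #2}\vskip0.3cm\noindent}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tT}{\tilde{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}

\title{Archimedean spectral transfer in twisted endoscopy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Introduction}

This article concerns the two main results of Waldspurger's article [IV], whose notation we keep. They are the real, twisted counterparts of theorems of Arthur [A]. Ignoring auxiliary data, they read as follows. Let $\tG$ be a twisted space under a connected reductive real group. First, if the torsion is inner, a virtual elliptic character which is stable on the elliptic set is a stable distribution. Second, for any $\tG$, an endoscopic identity between virtual elliptic characters holds everywhere once it holds on the elliptic set. These are theorems 2.3(i) and 3.2 of [IV], where they lead to the stable Paley--Wiener theorem, the spectral transfer map and $K$-finite transfer. We prove both in full generality (theorems 2.4 and 3.2 below).

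The proofs in [IV] work with test functions. They use the Paley--Wiener theorems of Renard and of Delorme--Mezo, the elliptic orthogonality relations, pseudo-coefficients, the continuity of transfer and a division lemma for Paley--Wiener functions. We need none of these, because we work with the character as a function. On a maximal torus, a normalized character is piecewise an exponential polynomial. If it vanishes on the tori of smaller split rank, one integration by parts shows that the pieces join analytically across the real walls (section 1). On a generic split line it is then a single exponential polynomial. If it tends to zero at both ends of the line, it is zero. Applied to suitable differences, this gives stability (section 2) and transfer (section 3).

Besides classical facts on characters, we quote two results, both also quoted in [IV]. One is Shelstad's geometric transfer, with its compatibility with the centre of the enveloping algebra. The other is one implication of Moeglin's theorem: elliptic characters are supertempered. The converse implication is not used.

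The strategy has a long history. That a sufficiently decreasing eigendistribution is determined by its elliptic values is Harish-Chandra's uniqueness principle ([HC1], [HC2]), of which Renard gave a twisted form [R]. It has been applied to identities between discrete series characters by Shelstad [S1], Mezo [Me], Adams--Kaletha [AK] and Kaletha--Mezo [KM]. Those works also identify the transfer explicitly, which neither [IV] nor this article does. Here the infinitesimal character may be singular and $\omega$ may be non-trivial, and we prove the uniqueness statement that we need. Lemma 1.3 is a special case of Harish-Chandra's matching conditions, extended to disconnected groups by Bouaziz [B]; we derive it directly on Kostant's slice in $\mathfrak{sl}_2$. The idea of playing Moeglin's theorem against an exponential polynomial comes from [IV] 2.7. What is offered here is only the shorter route to the theorems of [IV].

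\section{Eigenfunctions}

\subsection{The setting}

Let $(G,\tG,{\bf a})$ be a triple over $\R$ as in [IV] 1.1, and let $\omega$ be the associated character of $G(\R)$. Thus $\tG(\R)\neq\emptyset$, the automorphism $\theta$ of $Z(G)$ has finite order, and $\omega$ is trivial on the identity component of $Z(G)^\theta(\R)$. We take $\omega$ unitary, as it must be for tempered $\omega$-representations to exist. Gothic letters denote real Lie algebras. We fix Haar measures, and a non-degenerate symmetric bilinear form $b$ on $\fg$ invariant under $G$ and $\tG$. Its Casimir element $\Omega$ lies in the centre $\fZ(G)$ of the enveloping algebra.

Let $\tT$ be a maximal twisted torus. For $\gamma\in\tT(\R)$, the automorphism $\Ad(\gamma)$ of $\fg$ is semisimple, and the connected centralizer $G_\gamma$ is reductive with maximal torus $T^{\theta,0}$. We call $\gamma$ {\it regular} if $G_\gamma=T^{\theta,0}$, and then put
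$$D(\gamma)=\vert\det(1-\Ad(\gamma))_{\vert\fg/\ft^\theta}\vert.$$
It is {\it strongly regular} if its full centralizer is $T^\theta$. The strongly regular elements form an open set with negligible complement, both in $\tG(\R)$ and in each $\exp(\ft^\theta)\gamma$.

Let $\mathfrak{a}_{\tT}$ be the split part of $\ft^\theta$ and $r(\tT)$ its dimension. The torus $\tT$, and its regular elements, are {\it elliptic} if $r(\tT)=\dim A_{\tG}$. By a {\it weight} we mean a weight of $\ft^\theta$ in $(\fg/\ft)_\C$. Weights are non-zero. A weight is real, imaginary or complex according as its image is $\R$, $i\R$ or $\C$. The imaginary ones are those that vanish on $\mathfrak{a}_{\tT}$. We call $A\in\mathfrak{a}_{\tT}$ {\it generic} if no other weight vanishes at $A$.

A function $\Theta$ on $\tG(\R)$ is {\it equivariant} if $\Theta(g^{-1}\gamma g)=\omega(g)\Theta(\gamma)$ for $g\in G(\R)$. On the regular set we always write
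$$\Phi=D^{1/2}\Theta.$$
If $\omega$ is non-trivial on $T^\theta(\R)$, every equivariant function vanishes on $\tT(\R)$. There will be nothing to prove about such tori, and we leave them aside.

An {\it eigenfunction} is a locally integrable equivariant function which, as a distribution, is an eigenvector of $\fZ(G)$. The character of an $\omega$-representation of finite length with an infinitesimal character is an eigenfunction ([B]; see [W] for $\omega\neq1$).

\subsection{Radial parts}

Let $s$ be an analytic immersion of an open subset of a real vector space into $\tG(\R)$. We call it a {\it slice} at $x_0$ if its tangent space at $x_0$ is complementary to that of the conjugacy class of $s(x_0)$. Let $Y$ run over a complement in $\fg$ to the centralizer of $s(x_0)$. Then $(Y,x)\mapsto e^{-Y}s(x)e^Y$ is a chart near $(0,x_0)$, in which an equivariant function reads $\omega(e^Y)\Theta(s(x))$. In this chart, for $z\in\fZ(G)$,
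$$z\bigl(\omega(e^Y)v(x)\bigr)=\omega(e^Y)(z_{s,Y}v)(x),$$
where $z_{s,Y}$ is a differential operator in $x$ with coefficients analytic in $(Y,x)$. Put $z_s=z_{s,0}$. Fubini's theorem and continuity in $Y$ give:

(1) if $\Theta$ is an eigenfunction with eigencharacter $\chi$, then near $x_0$ the function $\Theta\circ s$ is locally integrable and satisfies $z_s(\Theta\circ s)=\chi(z)\,\Theta\circ s$ as a distribution.

Where $s(x)$ is regular, $z_s$ is the usual radial part: it describes the action of $z$ on germs of smooth equivariant functions. There it does not change if $s(x)$ is conjugated by an element of $\ker\omega$ depending smoothly on $x$.

Let $\gamma\in\tT(\R)$ and $s(X)=\exp(X)\gamma$ for $X\in\ft^\theta$. This is a slice wherever $s(X)$ is regular, and Harish-Chandra's classical formula reads
$$(2)\qquad z_s=D^{-1/2}\circ\partial(z)\circ D^{1/2}.$$
Here $\partial(z)$ is the constant coefficient operator given by the composite
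$$\fZ(G)\simeq Sym(\ft_\C)^W\subset Sym(\ft_\C)\to Sym(\ft^\theta_\C),$$
where the last map fixes $\ft^\theta$ and sends $(1-\theta)\ft$ to scalars determined by $\omega$. For the twisted case see [B], or [IX] 1.2, where the transposed formula for $\omega$-orbital integrals is stated. In particular $\partial(\Omega)$ is the Laplacian $\Box_{\ft^\theta}$ of $b$ plus a constant independent of $\tT$.

The algebra $Sym(\ft_\C^\theta)$ is a finite module over $\partial(\fZ(G))$. By (1) and (2), if $\Theta$ is an eigenfunction, an ideal of finite codimension in this algebra kills $\Phi\circ s$. Hence, after changing $\Theta$ on a negligible set, as we always shall:

(3) for every $\gamma\in\tT(\R)$, the function $X\mapsto\Phi(\exp(X)\gamma)$ is an exponential polynomial on each connected component of the set of $X\in\ft^\theta$ for which $\exp(X)\gamma$ is regular.

\subsection{Crossing a real wall}

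We call $\eta\in\tT(\R)$ a {\it wall point} if one can write
$$\fg_\eta=\fz\oplus\mathfrak{sl}_2(\R),\qquad\ft^\theta=\fz\oplus\R H,$$
where $\fz$ is the centre of $\fg_\eta$ and $(E,H,F)$ is the standard basis of $\mathfrak{sl}_2(\R)$. For $(Z,q)$ near the origin of $\fz\times\R$, put
$$s_\eta(Z,q)=\exp(Z+E+qF)\,\eta.$$
This is a slice at the origin. Indeed, let $\mathfrak{m}=(1-\Ad(\eta))\fg$. Since $\exp(E)$ is unipotent and commutes with $\eta$, the operator $1-\Ad(\exp(E)\eta)$ is invertible on $\mathfrak{m}$. Its image in $\fg$, which is the tangent space to the class, is therefore $\mathfrak{m}\oplus\R E\oplus\R H$. The tangent space to $s_\eta$ is the complement $\fz\oplus\R(F+H/2-E/3)$.

By continuity, $1-\Ad(s_\eta(Z,q))$ remains invertible on $\mathfrak{m}$. The matrix $E+qF$ has eigenvalues $\pm\sqrt q$. So $s_\eta(Z,q)$ is regular for $q\neq0$, and:

(1) if $q=t^2$ with $t\in\R^\times$, it is conjugate to $\exp(Z+tH)\eta$ under $SL_2(\R)$, on which $\omega$ is trivial;

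(2) if $q<0$, it lies in a maximal twisted torus $\tilde S$ with $r(\tilde S)=r(\tT)-1$.

The contribution of $\mathfrak{sl}_2$ to $D$ is $\vert4\sinh^2\sqrt q\vert$. Hence $D\circ s_\eta=\vert q\vert J^2$, with $J$ analytic and positive near the origin. For an eigenfunction $\Theta$, put
$$u_\eta=J\cdot(\Theta\circ s_\eta)=\vert q\vert^{-1/2}\,\Phi\circ s_\eta.$$
This function is locally integrable, and (1) gives
$$(3)\qquad\Phi(\exp(Z+tH)\eta)=\vert t\vert\,u_\eta(Z,t^2)\qquad(t\neq0).$$
Let $\kappa=b(H,H)^{-1}$. Then $\partial(\Omega)-\chi(\Omega)$ is the operator $P=\Box_\fz+\kappa\partial_t^2-c$, where the constant $c$ does not depend on $\tT$ or $\eta$. We claim that, as distributions near the origin,
$$(4)\qquad Qu_\eta=0,\qquad\text{where }Q=\Box_\fz+\kappa(4q\partial_q^2+6\partial_q)-c.$$

Proof. By 1.2(1), the operator $J\circ(\Omega_{s_\eta}-\chi(\Omega))\circ J^{-1}$ kills $u_\eta$. On the set $q>0$, with $t=\sqrt q$, it equals $t^{-1}\circ P\circ t=Q$, by (1) and 1.2(2). Its coefficients are analytic, so it equals $Q$ near the origin. $\square$

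\ass{Lemma}{Let $u$ be a locally integrable solution of $Qu=0$ near the origin, which is zero almost everywhere on $q<0$. Suppose that $\vert t\vert u(Z,t^2)$ agrees for $t>0$ with an exponential polynomial $\phi(Z,t)$. Then it also agrees with $\phi(Z,t)$ for $t<0$.}

Proof. We must show that $\phi$ is even in $t$. We have $P\phi=0$ for small $Z$ and small $t>0$, hence everywhere. The transpose of $4q\partial_q^2+6\partial_q$ is $4q\partial_q^2+2\partial_q$, which becomes $\partial_t^2$ under the substitution $q=t^2$. So, for any test function $\psi(Z,q)$ with small support,
$$0=\int u\cdot{}^tQ\psi\,dZ\,dq=2\int_{t>0}\phi\cdot P\bigl(\psi(Z,t^2)\bigr)\,dZ\,dt=2\kappa\int\partial_t\phi(Z,0)\,\psi(Z,0)\,dZ.$$
The last step is an integration by parts, using $P\phi=0$ and the vanishing of $\partial_t(\psi(Z,t^2))$ at $t=0$. Thus $\partial_t\phi(Z,0)=0$. Since $\kappa\partial_t^2\phi=(c-\Box_\fz)\phi$, every odd $t$-derivative of $\phi$ vanishes at $t=0$. $\square$

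\section{Uniqueness and stability}

\subsection{Supertempered functions}

Let $\tT$ be non-elliptic and let $\Psi$ be a function on the regular set of $\tT(\R)$. We say that $\Psi$ {\it decays} if
$$\lim_{t\to+\infty}\Psi(\exp(tA)\gamma)=0$$
for every generic $A\in\mathfrak{a}_{\tT}$ and every strongly regular $\gamma\in\tT(\R)$. Note that $\exp(tA)\gamma$ is strongly regular for all but finitely many $t$. No uniformity is required.

We call an eigenfunction $\Theta$ {\it supertempered} if $\Phi$ decays on every non-elliptic $\tT$. Let ${\cal S}(\tG,\omega)$ be the span of the supertempered eigenfunctions. Grouping terms according to their eigencharacters, we see that

(1) each $\Theta\in{\cal S}(\tG,\omega)$ is a finite sum of supertempered eigenfunctions of the form $z\Theta$, with $z\in\fZ(G)$.

Let $D_{ell}(\tG(\R),\omega)$ be the span of the characters of the elliptic tempered $\omega$-representations defined in [W]. Each of these representations has an infinitesimal character. We quote Moeglin's theorem [Moe] in the form
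$$(2)\qquad D_{ell}(\tG(\R),\omega)\subset{\cal S}(\tG,\omega).$$
More precisely, for an elliptic character and a non-elliptic $\tT$, the exponents of $\Phi$ far out in an open chamber of $\mathfrak{a}_{\tT}$ have real parts that are strictly negative on that chamber. This is the statement quoted in [IV] 2.7 and 3.2, and (2) is its immediate consequence.

\subsection{A vanishing lemma}

\ass{Lemma}{Let $\tT$ be non-elliptic and let $\Psi$ be a function on the regular set of $\tT(\R)$. Suppose that

(a) $\Psi$ is piecewise an exponential polynomial, in the sense of 1.2(3);

(b) $\Psi$ decays;

(c) for every wall point $\eta\in\tT(\R)$, the function $X\mapsto\Psi(\exp(X)\eta)$ extends analytically to a neighbourhood of $0$ in $\ft^\theta$.

Then $\Psi=0$.}

Proof. Fix $\gamma\in\tT(\R)$ and a generic $A$. Diagonalize $\Ad(\gamma)$ and $\ft^\theta$ simultaneously on $(\fg/\ft)_\C$. The eigenvalues of $\Ad(\exp(X)\gamma)$ are then $a_ie^{\alpha_i(X)}$, where $a_i\in\C^\times$ and the $\alpha_i$ are the weights. So $\exp(X)\gamma$ is regular exactly when $X$ lies in none of the sets
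$$N_i=\{X\in\ft^\theta;\ a_ie^{\alpha_i(X)}=1\}.$$
If $\alpha_i$ is imaginary, $N_i$ is negligible and invariant under translation by $\R A$. If $\alpha_i$ is complex, $N_i$ is a countable union of affine subspaces of codimension $2$. If $\alpha_i$ is real, $N_i$ is empty or is a hyperplane transverse to $A$.

For almost every $X$, therefore, $\exp(X)\gamma$ is strongly regular and the line $X+\R A$ meets only hyperplanes of the last kind, and never two distinct ones at the same point. Fix such an $X$. Let $\eta=\exp(X+t_0A)\gamma$ come from one of the finitely many crossings. The roots of $T^{\theta,0}$ in $G_\eta$ are real and proportional to one another. They thus form a single pair $\pm\alpha$, and $\eta$ is a wall point.

By (a) and (c), the function $\varphi(t)=\Psi(\exp(X+tA)\gamma)$ extends analytically to $\R$. It is an exponential polynomial on an interval, hence on $\R$. By (b), applied to $A$ and $-A$, it tends to $0$ at both ends. Its translates span a finite-dimensional space of functions tending to $0$ at both ends. If this space were non-zero, it would contain a common eigenvector $e^{\lambda t}$ of the translations, which is impossible. So $\Psi(\exp(X)\gamma)=\varphi(0)=0$ for almost every $X$, and $\Psi=0$ by continuity. $\square$

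\subsection{Uniqueness}

\ass{Proposition}{An element $\Theta$ of ${\cal S}(\tG,\omega)$ which vanishes on the strongly regular elliptic elements is zero.}

Proof. These elements form an open set, so the hypothesis passes to every $z\Theta$. By 2.1(1), we may assume that $\Theta$ is a supertempered eigenfunction. We prove that $\Phi$ vanishes on the regular set of $\tT(\R)$ by induction on $r(\tT)$. For elliptic $\tT$ this is the hypothesis. Otherwise $\Phi$ satisfies (a) and (b) of lemma 2.2. At a wall point $\eta$, the function $u_\eta$ vanishes for $q<0$, by 1.3(2) and the induction hypothesis. Lemma 1.3, with 1.3(3) and 1.3(4), then gives (c). Lemma 2.2 concludes the proof. $\square$

\subsection{The stability theorem}

In the rest of this section, $\tG$ has inner torsion and $\omega=1$. Two strongly regular elements of $\tG(\R)$ are stably conjugate if they are conjugate under $G(\C)$. By the Weyl integration formula, a locally integrable function which is constant on these stable classes defines a stable distribution.

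\ass{Theorem}{Let $\Theta$ belong to $D_{ell}(\tG(\R))$, or more generally to ${\cal S}(\tG,1)$. If $\Theta$ is constant on each stable class of strongly regular elliptic elements, then it is constant on every strongly regular stable class. In particular it is a stable distribution.}

Proof. Let $\gamma_0\in\tT(\R)$ be strongly regular, and let $g\in G(\C)$ be such that $g\gamma_0g^{-1}\in\tG(\R)$. Then $g^{-1}\bar g$ lies in $T(\C)$, which commutes with $\tT$ because the torsion is inner. So conjugation by $g$ is an isomorphism, defined over $\R$, from $\tT$ onto a maximal twisted torus $\tT^\flat$. For every such pair $(\tT,g)$, we must prove the vanishing of
$$\Psi(\gamma)=\Phi(\gamma)-\Phi(g\gamma g^{-1})$$
on the regular set of $\tT(\R)$.

Conjugation by $g$ matches the operators $\partial(z)$ of the two tori. By 1.2(2), the hypothesis therefore passes to every $z\Theta$, and by 2.1(1) we may assume that $\Theta$ is a supertempered eigenfunction. We argue by induction on $r(\tT)$, the elliptic case being the hypothesis. For non-elliptic $\tT$, the function $\Psi$ satisfies (a) and (b) of lemma 2.2. It remains to check (c).

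Let $\eta\in\tT(\R)$ be a wall point with triple $(E,H,F)$, and let $\alpha$ be the root of $T$ on $E$. The line $\C\,\Ad(g)E$ is the root space of a real root of $T^\flat$, so it is defined over $\R$. Replacing $g$ by $gx$, with $x\in T(\C)$, leaves $\Psi$ unchanged and multiplies $\Ad(g)E$ by $\alpha(x)$, which is an arbitrary element of $\C^\times$. We may thus assume that $\Ad(g)E$ is real. So is $\Ad(g)H$. Hence so is $\Ad(g)F$, since the third member of an $\mathfrak{sl}_2$-triple is determined by the other two.

Therefore $\eta^\flat=g\eta g^{-1}$ is a wall point of $\tT^\flat$, with triple $\Ad(g)(E,H,F)$. Identify the centres of $\fg_\eta$ and $\fg_{\eta^\flat}$ by $\Ad(g)$. Then
$$s_{\eta^\flat}(Z,q)=g\,s_\eta(Z,q)\,g^{-1}.$$
As $\Ad(g)$ preserves $b$, the two wall points have the same operator $Q$. So $u=u_\eta-u_{\eta^\flat}$ satisfies $Qu=0$. For almost every $(Z,q)$ with $q<0$, the elements $s_\eta(Z,q)$ and $s_{\eta^\flat}(Z,q)$ are strongly regular and stably conjugate. By 1.3(2) and the induction hypothesis, $u(Z,q)=0$ at these points. Finally, 1.3(3) gives
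$$\Psi(\exp(Z+tH)\eta)=\vert t\vert\,u(Z,t^2).$$
Lemma 1.3 now yields (c). $\square$

\medskip

{\bf Remark.} In [IV] 2.2, the space $D^{st}_{ell,0}(\tG(\R))$ is defined by requiring the elliptic orbital integrals of a pseudo-coefficient to be constant on stable classes. By the definition of a pseudo-coefficient, these integrals are the values of $\Phi$, up to complex conjugation and normalization. So the theorem contains theorem 2.3(i) of [IV].

\subsection{The stable Paley--Wiener theorem}

This paragraph is not used elsewhere. It shows how the consequence stated in [IV] as theorem 2.3(ii) follows. Let $G$ be quasi-split. That statement is formulated in terms of Renard's homeomorphism [R], written in [IV] 2.3 as
$$(pw^{st},pw^{inst}):I(\tG(\R))\to PW^{\infty,st}(\tG)\oplus PW^{\infty,inst}(\tG).$$
The two components record the values $\tilde\pi_\lambda(f_{\tilde L})$, where $\tilde L$ is a Levi space, $\lambda\in{\cal A}^*_{\tilde L,\C}$, and $\tilde\pi$ is a virtual elliptic character of $\tilde L(\R)$. For the first component, $\tilde\pi$ is constant on each strongly regular elliptic stable class. For the second, its values on the conjugacy classes within each such class have sum zero.

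\ass{Corollary}{The map $pw^{st}$ induces a homeomorphism from the quotient $SI(\tG(\R))$ of $I(\tG(\R))$ onto $PW^{\infty,st}(\tG)$.}

Proof. Twisting by $\lambda$ and induction preserve stability. By theorem 2.4 for the Levi spaces, $pw^{st}$ thus factors through $SI(\tG(\R))$. The resulting map is continuous, and the inverse of Renard's map provides a continuous section. It remains to prove injectivity.

Let $pw^{st}(f)=0$. By induction on $\dim G$, the stable orbital integrals of $f_{\tilde L}$ vanish for $\tilde L\neq\tG$. Those of $f$ therefore vanish off the elliptic set. By [I] 4.14, they are those of a cuspidal $h$ whose orbital integrals are constant on stable classes. Then $pw^{st}(h)=pw^{st}(f)=0$, and $pw^{inst}(h)=0$ by the Weyl integration formula. So $h=0$ in $I(\tG(\R))$, and $f$ has image zero in $SI(\tG(\R))$. $\square$

\section{Transfer}

\subsection{The transfer of a supertempered function}

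The triple $(G,\tG,{\bf a})$ is again arbitrary. Let ${\bf G}'$ be an elliptic and relevant endoscopic datum, so that $\dim A_{G'}=\dim A_{\tG}$. Fix auxiliary data $G'_1,\tG'_1,C_1,\hat\xi_1,\Delta_1$. Their choice is immaterial ([I] 2.5), and we take them unitary. The character $\lambda_1$ of $C_1(\R)$ is then unitary. The transfer factor $\Delta_1$, which in the conventions of [I] contains no Weyl discriminant, is continuous and of constant modulus on pairs of corresponding strongly regular elements. The space $\tG'_1$ has inner torsion. We use the following facts.

(1) Every $f\in C_c^\infty(\tG(\R))$ has a transfer $f'\in C^\infty_{c,\lambda_1}(\tG'_1(\R))$, cf. [S2].

(2) For each $z\in\fZ(G)$ there is $z'\in\fZ(G'_1)$ such that $z'f'$ is a transfer of $zf$ whenever $f'$ is a transfer of $f$, cf. [I] 2.8.

(3) Let a strongly regular $\gamma\in\tT(\R)$ correspond to $\delta\in\tG'(\R)$. Then $\delta$ is strongly regular; let $T'$ be its centralizer. The pair $(\delta,\gamma)$ determines an isogeny $\xi:T^{\theta,0}\to T'$ over $\R$, compatibly with stable conjugation of $\delta$. For $X\in\ft^\theta$, the element $\exp(X)\gamma$ corresponds to $\exp(\xi X)\delta$, with the same $\xi$ when it is strongly regular. Each root of $T'$ in $G'$ pulls back under $\xi$ to a non-zero multiple of a weight. See [I] 1.6--1.10.

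Let $\Theta'\in{\cal S}(\tG'_1,1)$ be constant on strongly regular stable classes and transform by $\lambda_1$ under $C_1(\R)$. The Weyl integration formulas for the two spaces give
$$\Theta'(f')=\int_{\tG(\R)}\Theta^*(\gamma)f(\gamma)\,d\gamma,$$
where $\Theta^*$ is the equivariant function defined at strongly regular $\gamma$ by
$$(4)\qquad\Phi^*(\gamma)=\sum_\delta c_\xi\,\Delta_1(\delta_1,\gamma)\,\Phi'(\delta_1).$$
Here $\delta$ runs over representatives of the finitely many stable classes corresponding to $\gamma$, and $\delta_1\in\tG'_1(\R)$ lifts $\delta$. The constant $c_\xi>0$ depends only on the tori, on $\xi$ and on the measures. The computation converges absolutely: $\Phi'$ is locally bounded on each torus by 1.2(3), and the normalized orbital integrals of $\vert f\vert$ are bounded and compactly supported on each $\tT(\R)/(1-\theta)T(\R)$. In particular $\Theta^*$ is locally integrable.

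\ass{Lemma}{The function $\Theta^*$ belongs to ${\cal S}(\tG,\omega)$.}

Proof. As in 2.4, the action of $\fZ(G'_1)$ preserves the hypotheses on $\Theta'$. By 2.1(1), we may assume that $\Theta'$ is a supertempered eigenfunction. By (2), $\Theta^*(zf)=\Theta'(z'f')$ is a multiple of $\Theta^*(f)$ by a scalar depending only on $z$. So $\Theta^*$ is an eigenfunction.

Fix a strongly regular $\gamma\in\tT(\R)$. For each $\delta$ in (4), let $T'_1$ be the preimage of $T'$ in $G'_1$, and lift $\xi$ to a linear map $\xi_1:\ft^\theta\to\ft'_1$ that respects the split parts. Suppose that $\exp(X)\gamma$ is strongly regular. By (3), applied to $X$ and to $-X$, the elements $\exp(\xi X)\delta$ represent the stable classes corresponding to $\exp(X)\gamma$. Hence
$$(5)\qquad\Phi^*(\exp(X)\gamma)=\sum_\delta m_\delta(X)\,\Phi'(\exp(\xi_1X)\delta_1),$$
where each $m_\delta$ is continuous and of constant modulus. In particular $\Theta^*$ is continuous on the strongly regular set, so the change made in 1.2 does not affect its values there.

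Now let $\tT$ be non-elliptic and $A$ generic. The split rank of $T'$ is $r(\tT)>\dim A_{\tG}=\dim A_{G'}$. So $T'$ is not elliptic, and neither is $T'_1$. By (3), a non-imaginary root of $T'$ pulls back to a non-zero multiple of a non-imaginary weight, so $\xi_1A$ is generic. Since $\Phi'$ decays, each term of (5) with $X=tA$ tends to $0$ as $t\to+\infty$. $\square$

\subsection{The transfer theorem}

We keep the data of the preceding paragraph. Let $D_{ell,\lambda_1}(\tG'_1(\R))$ be the subspace of $D_{ell}(\tG'_1(\R))$ that transforms by $\lambda_1$ under $C_1(\R)$.

\ass{Theorem}{Let $\tilde\sigma\in D_{ell,\lambda_1}(\tG'_1(\R))$ be constant on each stable class of strongly regular elliptic elements, and let $\tilde\tau\in D_{ell}(\tG(\R),\omega)$. Then $\tilde\sigma$ is stable. Suppose that the equality
$$\tilde\tau(f)=\tilde\sigma(f')$$
holds for all $f\in C_c^\infty(\tG(\R))$ supported in the strongly regular elliptic set. Then it holds for all $f\in C_c^\infty(\tG(\R))$.}

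Proof. By 2.1(2) and theorem 2.4, $\tilde\sigma$ belongs to ${\cal S}(\tG'_1,1)$ and is constant on strongly regular stable classes. By lemma 3.1, the linear form $f\mapsto\tilde\sigma(f')$ is given by an element $\Theta^*$ of ${\cal S}(\tG,\omega)$. By 2.1(2), $\tilde\tau$ lies in the same space. The difference $\tilde\tau-\Theta^*$ vanishes on the strongly regular elliptic set, so it is zero by proposition 2.3. $\square$

\medskip

{\bf Remarks.} (1) In theorem 3.2 of [IV], $\tilde\tau$ is the elliptic spectral transfer of $\tilde\sigma\in D^{st}_{ell}({\bf G}')$. This means that the equality above is given for all cuspidal $f$. A function supported in the strongly regular elliptic set is cuspidal, so that theorem is contained in the one just proved.

(2) Restriction of scalars gives both theorems over the base field $\C$.

\bigskip

{\bf Bibliography}

[AK] J. Adams, T. Kaletha: {\it Discrete series $L$-packets for real reductive groups}, arXiv:2409.13375

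[A] J. Arthur: {\it On local character relations}, Selecta Math. 2 (1996), p. 501--579

[B] A. Bouaziz: {\it Sur les caract\`eres des groupes de Lie r\'eductifs non connexes}, J. Funct. Analysis 70 (1987), p. 1--79

[HC1] Harish-Chandra: {\it Discrete series for semisimple Lie groups I}, Acta Math. 113 (1965), p. 241--318

[HC2] Harish-Chandra: {\it Supertempered distributions on real reductive groups}, in Studies in Applied Mathematics, Adv. Math. Suppl. Stud. 8 (1983), p. 139--153

[KM] T. Kaletha, P. Mezo: {\it On the refined local Langlands conjecture for discrete $L$-parameters of inner forms of quasi-split disconnected real reductive groups}, with an appendix by D. Davis, arXiv:2605.06922

[Me] P. Mezo: {\it Character identities in the twisted endoscopy of real reductive groups}, Mem. Amer. Math. Soc. 222 (2013)

[Moe] C. Moeglin: {\it Repr\'esentations elliptiques; caract\'erisation et formule de transfert de caract\`eres}, appendix (chapter XI) of [MW]

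[MW] C. Moeglin, J.-L. Waldspurger: {\it Stabilisation de la formule des traces tordue}, Progress in Math. 316 and 317, Birkh\"auser (2016)

[R] D. Renard: {\it Int\'egrales orbitales tordues sur les groupes de Lie r\'eductifs r\'eels}, J. Funct. Analysis 145 (1997), p. 374--454

[S1] D. Shelstad: {\it Characters and inner forms of a quasi-split group over $\R$}, Compositio Math. 39 (1979), p. 11--45

[S2] D. Shelstad: {\it On geometric transfer in real twisted endoscopy}, Annals of Math. 176 (2012), p. 1919--1985

[W] J.-L. Waldspurger: {\it La formule des traces locale tordue}, arXiv:1205.1100; in C. Moeglin, J.-L. Waldspurger, Mem. Amer. Math. Soc. 251 (2018)

[I] J.-L. Waldspurger: {\it Stabilisation de la formule des traces tordue I: endoscopie tordue sur un corps local}, arXiv:1401.4569; chapter I of [MW]

[IV] J.-L. Waldspurger: {\it Stabilisation de la formule des traces tordue IV: transfert spectral archim\'edien}, arXiv:1403.1454; chapter IV of [MW]

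[IX] J.-L. Waldspurger: {\it Stabilisation de la formule des traces tordue IX: propri\'et\'es des int\'egrales orbitales pond\'er\'ees $\omega$-\'equivariantes sur le corps r\'eel}, arXiv:1412.2565; chapter IX of [MW]

\end{document}
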